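\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\boldsymbol\nu}
\newcommand{\g}{\boldsymbol\gamma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\diag}{\operatorname{diag}}

\title{The Osgood threshold for weak-strong uniqueness\\ in polyconvex elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In polyconvex elastodynamics, a solution whose velocity and deformation gradient have an Osgood modulus of continuity is shown to be unique among dissipative measure-valued solutions. The same holds for strongly quasiconvex stored energies. The condition is optimal: we exhibit a smooth, isotropic, frame-indifferent polyconvex energy such that, for every non-Osgood modulus, there are infinitely many energy conserving solutions with that modulus and with common initial data. No body force is used. In particular, uniqueness fails for motions which are $C^{1,\alpha}$ for all $\alpha<1$.
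\end{abstract}

\section{Introduction}

This article concerns the equations of elastodynamics
\begin{equation}\label{ela}
\p_t^2y=\nabla\cdot S(\nabla y),\qquad S=DW,
\end{equation}
with a stored energy $W$ which is polyconvex in the sense of \cite{ball}. The velocity $v=\p_ty$ and the deformation gradient $F=\nabla y$ are functions on the torus $Q=(\R/2\pi\mathbb Z)^3$. We write $Q_T=Q\times[0,T)$.

Demoulini, Stuart and Tzavaras \cite{dst} proved that a solution with Lipschitz $(v,F)$ is the only dissipative measure-valued solution with its initial data. They combined the relative entropy method \cite{daf,dip} with the transport of null Lagrangians \cite{qin,dst01}. Related results for the Euler equations and for general systems are in \cite{bds,gks}. Koumatos and Spirito \cite{ks} replaced polyconvexity by strong quasiconvexity; see also \cite{kv}. In all these works the reference solution is Lipschitz. Ghoshal, Jana and Koumatos \cite{gjk}, extending \cite{fgj}, allow Besov regularity of order greater than $1/2$, but they retain a one-sided bound on the gradient.

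We determine the modulus of continuity which is needed. By a \emph{modulus} we mean a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ vanishing only at $0$. It is called \emph{Osgood} if
\[
\int_0^1\frac{d\eps}{\omega(\eps)}=\infty .
\]
We prove that measure-valued-strong uniqueness holds whenever the reference solution has an Osgood modulus, with no one-sided condition (theorems \ref{main} and \ref{qc}). This includes log-Lipschitz solutions, and so those with $\nabla(v,F)\in L^\infty(BMO)$. We then prove that it fails for \emph{every} other modulus, for a single stored energy which satisfies all the hypotheses of \cite{dst} (theorem \ref{non} and corollary \ref{iff}). For example, the modulus $\eps\log(1/\eps)$ guarantees uniqueness, while $\eps\log(1/\eps)(\log\log(1/\eps))^2$ does not.

The uniqueness proof compares the measure-valued solution with a mollification of the reference solution, as in \cite{fgj,gjk}, and uses the commutator estimate of \cite{cet}. The mollification scale is increased as time advances. This is in the spirit of the work of Yudovich \cite{yud} on the Euler equations and of Colombini and Lerner \cite{cl} on linear wave equations.

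The non-uniqueness proof is the main part of the article. Convex integration has produced bounded admissible solutions of one-dimensional systems \cite{krupa,lp}, and non-unique continuous solutions on which no entropy inequality is imposed \cite{cvy}. Our solutions are almost Lipschitz and conserve energy locally, and they arise from resonance. A longitudinal wave amplifies a shear wave. A second, very weak, longitudinal wave then scatters it to a much lower frequency, and the process repeats. Infinitely many such stages fit into a finite time exactly when the Osgood condition fails.

The idea of alternating amplification and change of frequency is due to Colombini, Jannelli and Spagnolo \cite{cjs}, for linear equations whose coefficients can be chosen freely. Here the coefficients must themselves come from a solution of \eqref{ela}. Resonant instability in nonlinear hyperbolic systems was exhibited in \cite{jmr}, and instability was converted into non-uniqueness for the forced Euler equations in \cite{vishik}. Sharpness of the Osgood condition for the continuity equation is proved in \cite{ck}.

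Section \ref{scales} contains the argument with varying scales. It is applied to polyconvex energies in section \ref{poly} and to quasiconvex energies in section \ref{quasi}. Section \ref{sharp} contains the counterexample, which relies on an elementary estimate proved in appendix \ref{app}.

We close with a limitation. The counterexample requires the response of the material to uniaxial strain to be linear on some interval of stretches. This suffices to show that theorem \ref{main} is optimal. We do not decide whether the Osgood condition is also necessary for a generic stored energy.

\section{Relative entropy at varying scales}\label{scales}

The reference solution $\bar y$ will be a weak solution of \eqref{ela} with $(\bar v,\bar F)$ continuous on $\overline Q_T$ and
\begin{equation}\label{reg}
|(\bar v,\bar F)(x,t)-(\bar v,\bar F)(x',t)|\le\min\big\{m(t)\,\omega(|x-x'|),\ C\omega(|x-x'|)^\delta\big\}
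\end{equation}
for some $m\in L^1(0,T)$, $m\ge1$, and $\delta\in(0,1]$. This holds in particular if $(\bar v,\bar F)$ has modulus $C\omega$ in $x$, uniformly in $t$. For a H\"older continuous solution the second bound is automatic.

Let $\hat y=\bar y*\zeta_\eps$ be a mollification in $x$ at scale $\eps\le1$, and assume $W\in C^3$. Then $(\hat v,\hat F)$ is $C^1$ in $(x,t)$, is bounded uniformly in $\eps$, and solves
\begin{equation}\label{moll}
\p_t\hat v=\nabla\cdot S(\hat F)+\cR,\qquad \p_t\hat F=\nabla\hat v,\qquad \cR=\nabla\cdot\big(S(\bar F)*\zeta_\eps-S(\hat F)\big).
\end{equation}
Since $\int\nabla\zeta_\eps=0$,
\[
\cR(x)=\int\Big[S(\bar F(x-z))-S(\hat F(x))-DS(\hat F(x))\big(\bar F(x-z)-\hat F(x)\big)\Big]\nabla\zeta_\eps(z)\,dz .
\]
The bracket is quadratic in the oscillation of $\bar F$. So \eqref{reg} gives
\begin{equation}\label{mollb}
|(\hat v,\hat F)-(\bar v,\bar F)|\le C\omega(\eps)^\delta,\qquad
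|\nabla(\hat v,\hat F)|\le Cm(t)\frac{\omega(\eps)}\eps,\qquad
|\cR|\le Cm(t)\frac{\omega(\eps)^{1+\delta}}\eps .
\end{equation}
The following lemma takes the place of Gronwall's inequality.

\begin{lemma}\label{osg}
Let $\omega$ be an Osgood modulus. Let $\cH\ge0$ be measurable on $[0,T]$, and let $\cH_\eps\ge0$ be absolutely continuous for $0<\eps\le1$. Suppose that, with $C$ independent of $\eps$ and for almost every $t$,
\begin{itemize}
\item[(i)] $\cH_\eps(0)\le C\omega(\eps)^\delta$;
\item[(ii)] $\cH_\eps'\le Cm(t)\,\eps^{-1}\omega(\eps)\,\big(\cH_\eps+\omega(\eps)^\delta\big)$;
\item[(iii)] $\cH\le C(\cH_\eps+\omega(\eps)^\delta)$ and $\cH_\eps\le C(\cH+\omega(\eps)^\delta)$.
\end{itemize}
Then $\cH=0$ almost everywhere.
\end{lemma}

\begin{proof}
Put $\eps_j=\exp(-4^j)$, $\mu_j=\omega(\eps_j)/\eps_j$ and $e_j=\cH_{\eps_j}+\omega(\eps_j)^\delta$. By (ii), (iii) and continuity,
\begin{equation}\label{ej}
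e_j'\le Cm\mu_je_j\quad\text{a.e.},\qquad e_i\le C'\big(e_j+\omega(\eps_i)^\delta\big)\quad\text{for all }t,i,j.
\end{equation}
Concavity gives $\int_{\eps_{j+1}}^{\eps_j}d\eps/\omega\le3\cdot4^j/\mu_j$, so $\sum4^j/\mu_j=\infty$. Call $j$ \emph{good} if $\mu_j\le16^j$. The sum over good $j$ still diverges, and $\omega(\eps_j)^\delta=o(\eps_j^{\delta/2})$ along good $j$.

Fix a large $j_0$. By this divergence we can split $[0,T]$ into finitely many consecutive intervals $I_j$, labelled in decreasing order by good indices $j\ge j_0$, such that $C\mu_j\int_{I_j}m\le\delta4^{j-1}$. If $e_j\le\eps_j^{\delta/2}$ at the left end of $I_j$, then \eqref{ej} gives $e_j\le\eps_j^{\delta/4}$ on $I_j$. The next index $i<j$ has $\eps_j^{\delta/4}\le\eps_i^\delta$. So the second inequality in \eqref{ej} gives $e_i\le\eps_i^{\delta/2}$ at the left end of $I_i$. This induction starts at $t=0$ by (i). Hence $\cH\le C\eps_{j_0}^{\delta/4}$ almost everywhere, and we let $j_0\to\infty$.
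\end{proof}

\section{Polyconvex elastodynamics}\label{poly}

Let $W(F)=G(\Phi(F))$, where $\Phi(F)=(F,\cof F,\det F)\in\R^{19}$. The variable of $G\ge0$ is $\Xi=(F,Z,w)$. We assume:
\begin{itemize}
\item[(H1)] $G\in C^3(\R^{19})$ and $D^2G>0$;
\item[(H2)] $G\ge c(|F|^4+|Z|^2+w^2)-C$, with $c>0$;
\item[(H3)] $|\p_FG|+(1+|F|)|\p_ZG|+(1+|F|^2)|\p_wG|\le C(1+G)$.
\end{itemize}
By Young's inequality these follow from the hypotheses of the uniqueness theorem in \cite[Section 3]{dst}. We write $\eta=\frac12|v|^2+G(\Xi)$, $G_A=\p G/\p\Xi^A$ and $\Phi^A_{i\alpha}=\p\Phi^A/\p F_{i\alpha}$, and we sum over repeated indices. For every gradient $F\in L^4$ the Piola identity $\p_\alpha\Phi^A_{i\alpha}(F)=0$ holds in distributions.

\begin{definition}\label{mv}
A \emph{dissipative measure-valued solution} with data $(v^0,F^0)$ consists of a map $y$ with $v\in L^\infty(L^2)$ and $F\in L^\infty(L^4)$, a Young measure $\n$ in the variables $(\lambda_v,\lambda_\Xi)$ with $\langle\n,\eta\rangle\in L^\infty(L^1)$, and a non-negative Radon measure $\g$ on $Q_T$, with the following properties. Writing $\lambda_F$ for the first component of $\lambda_\Xi$ and $\Xi=\Phi(F)$,
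\begin{equation}\label{avg}
\langle\n,\lambda_v\rangle=v,\qquad\langle\n,\lambda_\Xi\rangle=\Xi,\qquad\langle\n,D\Phi(\lambda_F)\rangle=D\Phi(F).
\end{equation}
The equations
\begin{equation}\label{mveq}
\p_tv_i=\p_\alpha\big\langle\n,G_A(\lambda_\Xi)\Phi^A_{i\alpha}(\lambda_F)\big\rangle,\qquad
\p_t\Xi^A=\p_\alpha\big(\Phi^A_{i\alpha}(F)v_i\big)
\end{equation}
hold weakly, with initial values $v^0$ and $\Phi(F^0)$. Finally, with $E_0=\int\eta(v^0,\Phi(F^0))\,dx$,
\begin{equation}\label{diss}
\iint\theta'(t)\big(\langle\n,\eta\rangle\,dx\,dt+d\g\big)+\theta(0)E_0\ge0\qquad\text{for }0\le\theta\in C^1_c([0,T)).
\end{equation}
\end{definition}

These are the properties of the solutions of \cite{dst} which are used there. The last identity in \eqref{avg} expresses the weak continuity of the cofactor.

\begin{theorem}\label{main}
Let $G$ satisfy (H1)--(H3), and let $\bar y$ be a weak solution satisfying \eqref{reg} with an Osgood modulus $\omega$. Then every dissipative measure-valued solution with the same initial data has $\n=\delta_{(\bar v,\Phi(\bar F))}$ almost everywhere and $\g=0$.
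\end{theorem}

\begin{proof}
Let $\cD(t)=E_0-\int\langle\n,\eta\rangle\,dx$. Taking non-increasing $\theta$ in \eqref{diss} shows that $\cD\ge0$ almost everywhere, and that $\cD=0$ implies $\g=0$.

Let $\hat y$ be as in section \ref{scales} and put $\hat\Xi=\Phi(\hat F)$. A hat on $G$, or on derivatives of $G$ or $\Phi$, denotes evaluation at $\hat\Xi$ or $\hat F$. Define
\begin{align*}
\eta_{rel}(\lambda;\hat v,\hat\Xi)&=\tfrac12|\lambda_v-\hat v|^2+G(\lambda_\Xi)-\hat G-\hat G_A(\lambda_\Xi-\hat\Xi)^A,\\
\mathcal Z_{i\alpha}(\lambda)&=\big(G_A(\lambda_\Xi)-\hat G_A\big)\Phi^A_{i\alpha}(\lambda_F)-\hat\Phi^A_{i\alpha}\hat G_{AB}(\lambda_\Xi-\hat\Xi)^B .
\end{align*}
The values of $\hat\Xi$ lie in a fixed compact set. By (H1), the part of $\eta_{rel}$ involving $G$ is comparable to $|\lambda_\Xi-\hat\Xi|^2$ for $\lambda_\Xi$ in a ball. By (H2), it is comparable to $1+G(\lambda_\Xi)$ outside a large ball. The function $\mathcal Z$ vanishes to second order at $\hat\Xi$, and $|\mathcal Z|\le C(1+G)$ by (H3). Treating the two regions separately, we obtain
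\begin{gather}
|\lambda_v-\hat v|^2+|\lambda_\Xi-\hat\Xi|^2+|D\Phi(\lambda_F)-D\Phi(\hat F)|^2+|\mathcal Z|\le C\eta_{rel}(\lambda;\hat v,\hat\Xi),\label{b1}\\
\eta_{rel}(\lambda;\tilde v,\tilde\Xi)\le C\big(\eta_{rel}(\lambda;\hat v,\hat\Xi)+|\tilde v-\hat v|^2+|\tilde\Xi-\hat\Xi|^2\big),\label{b2}
\end{gather}
for any two states $(\hat v,\hat\Xi)$ and $(\tilde v,\tilde\Xi)$ in a fixed compact set.

Now set
\begin{align*}
\cH_\eps(t)&=\cD(t)+\int\langle\n,\eta_{rel}(\,\cdot\,;\hat v,\hat\Xi)\rangle\,dx\\
&=E_0-\int\big(\hat v\cdot v+\hat G_A\Xi^A\big)\,dx+\int\big(\tfrac12|\hat v|^2+\hat G_A\hat\Xi^A-\hat G\big)\,dx,
\end{align*}
and define $\cH$ in the same way with $\bar y$ in place of $\hat y$. The second expression is affine in $(v,\Xi)$. By \eqref{mveq} it has an absolutely continuous representative, whose initial value is obtained by inserting the data. Thus (i) and (iii) of lemma \ref{osg} follow from \eqref{mollb} and \eqref{b2}.

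By \eqref{moll} and the Piola identity,
\[
\p_t\hat v_i=(\p_\alpha\hat G_A)\hat\Phi^A_{i\alpha}+\cR_i,\qquad \p_t\hat G_A=\hat G_{AB}\hat\Phi^B_{i\alpha}\p_\alpha\hat v_i .
\]
Testing \eqref{mveq} with $\hat v_i$ and $\hat G_A$ therefore gives
\begin{align*}
\cH_\eps'=\int\Big\{&\p_\alpha\hat v_i\Big[\big\langle\n,G_A(\lambda_\Xi)\Phi^A_{i\alpha}(\lambda_F)\big\rangle-\hat\Phi^A_{i\alpha}\hat G_{AB}(\Xi-\hat\Xi)^B\Big]\\
&+\p_\alpha\hat G_A\Big[\big(\Phi^A_{i\alpha}(F)-\hat\Phi^A_{i\alpha}\big)(v-\hat v)_i+\Phi^A_{i\alpha}(F)\hat v_i\Big]-\cR\cdot(v-\hat v)\Big\}\,dx .
\end{align*}
By the Piola identity and \eqref{avg},
$\int\p_\alpha\hat G_A\Phi^A_{i\alpha}(F)\hat v_i\,dx=-\int\p_\alpha\hat v_i\,\hat G_A\langle\n,\Phi^A_{i\alpha}(\lambda_F)\rangle\,dx$. Hence
\begin{equation}\label{relid}
\cH_\eps'=\int\Big\{\p_\alpha\hat v_i\langle\n,\mathcal Z_{i\alpha}\rangle+\p_\alpha\hat G_A\big(\Phi^A_{i\alpha}(F)-\hat\Phi^A_{i\alpha}\big)(v-\hat v)_i-\cR\cdot(v-\hat v)\Big\}\,dx .
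\end{equation}
Using \eqref{avg}, \eqref{b1} and Jensen's inequality, we find $\cH_\eps'\le C\|\nabla(\hat v,\hat F)\|_\infty\cH_\eps+C\|\cR\|_\infty$. By \eqref{mollb} this is (ii). So $\cH=0$, which proves the theorem.
\end{proof}

\section{Quasiconvex stored energies}\label{quasi}

Let $p\ge2$ and put $N_p(A)=|A|^2+|A|^p$. In this section we assume:
\begin{itemize}
\item[(Q1)] $W\in C^3$, $c(|F|^p-1)\le W\le C(1+|F|^p)$ and $|DW|\le C(1+|F|^{p-1})$;
\item[(Q2)] $\int_Q\big(W(A+\nabla\varphi)-W(A)\big)\,dx\ge c\int_QN_p(\nabla\varphi)\,dx$ for all matrices $A$ and all periodic $\varphi\in W^{1,p}$.
\end{itemize}
We use definition \ref{mv} with $\Phi(F)=F$, $G=W$ and $F\in L^\infty(L^p)$. Following \cite{ks}, we also require the measure to be a gradient Young measure. Precisely, for almost every $t$ the $\lambda_F$-marginal of $\n_{\cdot,t}$ is generated by a $p$-equiintegrable sequence $\nabla y_k$, where $y_k-y(t)$ is periodic and tends weakly to zero in $W^{1,p}$.

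\begin{theorem}\label{qc}
The conclusion of theorem \ref{main} holds for these solutions when $W$ satisfies (Q1)--(Q2).
\end{theorem}

\begin{proof}
We use the G\aa rding inequality of \cite[Theorem 2]{kv}, for the operator curl. It states that for $\hat F$ in a bounded equicontinuous family, and for all periodic $\varphi\in W^{1,p}$,
\[
\int N_p(\nabla\varphi)\le C\int\big(W(\hat F+\nabla\varphi)-W(\hat F)-DW(\hat F):\nabla\varphi\big)+C\big(\|\varphi\|_2^2+\|\varphi\|_p^p\big).
\]
By \eqref{reg}, the mollifications $\hat F(t)$ form such a family. We may assume $y(0)=\bar y(0)$. Apply the inequality to $y_k-\hat y$ and let $k\to\infty$. For $\varphi=y-\hat y$, Ehrling's lemma gives $\|\varphi\|_p^p\le\sigma\|\nabla\varphi\|_p^p+C_\sigma\|\varphi\|_2^p$ for any $\sigma>0$, and $\|\varphi\|_2$ is bounded. With $\cH_\eps$ defined as before and $C_1$ large, it follows that
\[
\tilde\cH_\eps:=\cH_\eps+C_1\|y-\hat y\|_2^2\quad\text{is comparable to}\quad
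\cD+\int\big\langle\n,|\lambda_v-\hat v|^2+N_p(\lambda_F-\hat F)\big\rangle\,dx+\|y-\hat y\|_2^2,
\]
uniformly in $\eps$. Let $\cH$ be the last expression with $\bar y$ in place of $\hat y$. In \eqref{relid} the middle term now vanishes, and $|\mathcal Z|\le CN_p(\lambda_F-\hat F)$. Also $\frac d{dt}\|y-\hat y\|_2^2\le C\tilde\cH_\eps$ and $|\hat y-\bar y|\le C\eps$. So lemma \ref{osg} applies to $\cH$ and $\tilde\cH_\eps$.
\end{proof}

\section{Non-uniqueness without the Osgood condition}\label{sharp}

We now consider plane waves. Suppose that $W$ is smooth near the matrices $F_0+p\,e_1\otimes e_1$, for $p$ in an open interval $I$, and put $\Psi(p,q,q')=W(F_0+(p,q,q')\otimes e_1)$. We assume:
\begin{itemize}
\item[(P1)] $\Psi$ is even in $q$ and in $q'$;
\item[(P2)] $\Psi_{pp}(p,0,0)=c^2>0$ is constant on $I$;
\item[(P3)] $a(p)=c^{-2}\Psi_{qq}(p,0,0)$ takes values in $(0,1)$ and is not constant on $I$.
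\end{itemize}
So longitudinal waves are linear, while shear waves are slower and their speed depends on the longitudinal strain.

For an isotropic, frame-indifferent energy and $F_0$ the identity, (P1) is automatic. Suppose that the shear modulus $\Psi_{qq}(p,0,0)$ is positive and non-constant. Then (P2) and (P3) can be arranged by adding a convex function of $\det F$, which leaves that modulus unchanged. For example, take
\begin{equation}\label{ex}
G(F,Z,w)=|F|^6+|F|^2+|Z|^2+w^2+\Gamma(w).
\end{equation}
With $w=1+p$ we have $\Psi(p,q,0)=(w^2+q^2+2)^3+4w^2+2q^2+3+\Gamma(w)$, so $\Psi_{qq}(p,0,0)=6(w^2+2)^2+4$. Take $c$ large. Choose a smooth convex $\Gamma\ge0$, with $\Gamma''$ compactly supported, such that $\Gamma''=c^2-8-\big((w^2+2)^3\big)''$ near $w=1$. Then \eqref{ex} satisfies (P1)--(P3) and (H1)--(H3). It also satisfies all the hypotheses of \cite[Section 3]{dst}, with growth exponents $6,2,2$.

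\begin{theorem}\label{non}
Let $W$ satisfy (P1)--(P3), and let $\omega$ be a modulus which is not Osgood. Then there are $T>0$ and initial data for which \eqref{ela} has infinitely many weak solutions whose $(v,F)$ has modulus $C\omega$ on $\overline Q_T$. They all satisfy
\[
\p_t\big(\tfrac12|v|^2+W(F)\big)=\p_\alpha\big(v_iS_{i\alpha}(F)\big)
\]
in distributions. They are uniform limits of smooth solutions, and can be taken as close to a constant state as we please.
\end{theorem}

For the energy \eqref{ex}, such limits satisfy definition \ref{mv} with $\n$ a Dirac mass and $\g=0$. Together with theorem \ref{main} this gives:

\begin{corollary}\label{iff}
For the stored energy \eqref{ex}, measure-valued-strong uniqueness holds for all reference solutions with modulus $C\omega$ if and only if $\omega$ is Osgood.
\end{corollary}

The rest of the article proves theorem \ref{non}. We first construct a cascade for the linearized equation, and then show that the nonlinear terms do not disturb it.

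\subsection{Shear waves on a longitudinal background}

Rescale time so that $c=1$, and write $x=x_1$. By (P1), we may take $F=F_0+(p,q,0)\otimes e_1$ and $v_3=0$. Then \eqref{ela} becomes a system of two wave equations on the line, with energy $\Psi(p,q,0)$. Put
\[
\kappa=\sqrt a,\qquad b=\frac1{1-a}.
\]
By (P3) we can move the origin of $p$ so that $b'(0)\ne0$, and so that either $b''(0)\ne0$ or $b$ is affine.

Let $s=t-x$ and $r=t+x$. By (P1) and (P2), any small functions $f,g$ give an exact longitudinal solution, with strain $\bar p=f(s)+g(r)$ and velocity $g(r)-f(s)$. The linearized equation for a transverse displacement $u$ is
\begin{equation}\label{lin}
u_{tt}=(a(\bar p)u_x)_x .
\end{equation}
In terms of $V=(u_r,\,u_t+au_x)$ it reads
\begin{equation}\label{sys}
\p_sV+\p_r(M(\bar p)V)=0,\qquad M=\begin{pmatrix}2b-1&-b\\4-4b&2b-1\end{pmatrix}.
\end{equation}
Conversely, a solution of \eqref{sys} with compact support and zero integral in $r$ comes from a solution of \eqref{lin}. We regard $s$ as the evolution variable. The matrix $M$ has determinant $1$. Its eigenvalues $\sigma_\pm=(1\pm\kappa)/(1\mp\kappa)$ are positive, with eigenvectors $(1,\mp2\kappa)$. The characteristic variables are
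\[
R_\pm=\kappa^{-1/2}(V_2\mp2\kappa V_1)=\kappa^{-1/2}(1\mp\kappa)(u_t\mp\kappa u_x).
\]
When $g=0$, \eqref{sys} becomes $\cL V=0$, where $\cL=\p_s+M(f(s))\p_r$. Equivalently,
\begin{equation}\label{dirac}
(\p_s+\sigma_\pm\p_r)R_\pm=-\beta(s)R_\mp,\qquad\beta(s)=\tfrac12\frac d{ds}\log\kappa(f(s)).
\end{equation}
We give $\R^2$ the norm $(R_+^2+R_-^2)^{1/2}$ evaluated at $p=0$. We write $V_\pm$ for the two components at $p=0$, and $e_+$ for the unit eigenvector of $\sigma_+(0)$. The $L^2(dr)$ and $H^j(dr)$ norms are denoted by $\|\cdot\|$ and $\|\cdot\|_j$.

Fix $K=2\cdot10^5$ and $J=80$; no attempt is made to optimize these or the other exponents. When $g\ne0$, the right side of \eqref{dirac} is multiplied by $1+O(g)$ and acquires a term $O(g')R$. Since $\kappa'(0)\ne0$ we have $|f'|\le C|\beta|$. So if $\|g\|_{C^4}$ is small, differentiation in $r$ and the $L^2$ energy estimate give, on bounded intervals of $s$,
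\begin{equation}\label{crude}
\|V(s')\|_3\le C\exp\Big((1+K^{-1})\int_s^{s'}|\beta|\Big)\|V(s)\|_3\qquad(s\le s').
\end{equation}

\subsection{The stages}

Put
\[
\lambda_n=\exp(5^n),\qquad\mu_n=\min\{\lambda_n\omega(1/\lambda_n),\,25^n\},\qquad\tau_n=\frac{K\log\lambda_n}{\mu_n}.
\]
By concavity, $\int_{1/\lambda_n}^{1/\lambda_{n-1}}d\eps/\omega\ge\frac45\,5^n/(\lambda_n\omega(1/\lambda_n))$. Since $\omega$ is not Osgood, it follows that
\[
\sum\tau_n<\infty .
\]
Also $\mu_n\to\infty$, $\mu_n\le(\log\lambda_n)^2$ and $\tau_n\ge1/\log\lambda_n$.

We use the indices $n_0\le n\le N$, with $n_0$ large. The constants in $\lesssim$ and $O(\cdot)$ do not depend on $n,n_0,N$. The symbol $o(1)$ denotes a quantity which tends to zero as $n_0\to\infty$, uniformly in $n$ and $N$.

Let $\Delta=\sigma_+(0)-\sigma_-(0)$ and $d=\sigma_+(0)+2$, and define
\[
\ell_n=\frac{3d}\Delta(\tau_{n+1}+\tau_{n+2}),\qquad s_n=\sum_{i\ge n}(\ell_i+\tau_i).
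\]
\emph{Stage} $n$ is the interval $[s_{n+1},s_n]$. Within a stage we drop the index $n$ from $\lambda,\mu,\tau$ and put
\[
s_*=s_{n+1}+\ell_n=s_n-\tau,\qquad s_p=s_*+2/\lambda,\qquad h=\lambda^{-10},\qquad\eps=\lambda^{-150}.
\]
Fix a smooth non-decreasing $\psi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $c_0=\Delta\kappa'(0)/(2\kappa(0))$. Fix a smooth, odd, $2\pi$-periodic function $\phi$, vanishing near $0$, with
\begin{equation}\label{phi}
\frac{|c_0|}{2\pi}\int_0^{2\pi}|\phi'|\,d\theta=1,\qquad\gamma:=\frac{|c_0|}{2\pi}\int_0^{2\pi}\phi'\cos\theta\,d\theta\ge1-\frac1K .
\end{equation}
A smoothed multiple of $\operatorname{sign}(\sin\theta)$ has these properties. The \emph{pump} is the function $\pm\mu\lambda^{-1}\phi(\lambda\Delta(s-s_p))$, restricted to the complete periods which fit in $[s_p,s_n]$. Define
\begin{gather*}
f_n=f^\sharp+f^\flat,\qquad f^\sharp=h\psi\Big(\frac{s-s_*}h\Big),\qquad f^\flat=-h\psi\big(\lambda(s-s_*)-1\big)+\text{pump},\\
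g_n=\eps\,\psi'\Big(\frac{r-r_n}h\Big).
\end{gather*}
Thus $f_n$ makes a sharp step, returns more slowly to zero, and then oscillates. The sign of the pump and the position $r_n$ are chosen below.

The function $f_n$ is smooth and supported in $[s_*,s_n]$. It satisfies
\begin{equation}\label{fmod}
|f_n(s)-f_n(s')|\lesssim\mu\min\{|s-s'|,1/\lambda\}\le\omega(|s-s'|),
\end{equation}
and $|\p_s^jf^\flat|\lesssim\lambda^j$ for each $j$.

Let $E(s)=\exp\int_{s_{n+1}}^s|\beta|$. Let $\mathcal T(s',s;k)$ be the propagator of $\cL$ acting on $\widehat V(k)=\int e^{-ikr}V\,dr$. The next lemma is proved in appendix \ref{app}.

\begin{lemma}\label{pump}
In stage $n$, with $f=f_n$ and $s\le s'$, the following hold.
\begin{itemize}
\item[(a)] $\log E(s_n)=K\log\lambda+O(\mu^2/\lambda)$, and $|\mathcal T(s',s;k)|\lesssim E(s')/E(s)$ for all $k$.
\item[(b)] $|\mathcal T(s',s;k)|\lesssim1$ unless $\lambda^{0.95}\le|k|\le\lambda^{1.05}$.
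\item[(c)] For each $\xi\in\mathbb C^2$, one of the two signs of the pump gives $|\mathcal T(s_n,s_*+h;\lambda)\xi|\gtrsim\lambda^{K-1}|\xi|$.
\item[(d)] The quantity $|\widehat R_+(k)|^2-|\widehat R_-(k)|^2$ is conserved.
\end{itemize}
\end{lemma}

\begin{definition}
A smooth function $P\ne0$ of $r$ is a \emph{packet of level $n$ centred at $r_n$} if $P$ and its primitives $\p_r^{-j}P$, $j\le J$, are supported in $|r-r_n|\le d\tau_n$, and
\begin{gather*}
\|\p_r^jP\|\le(4\lambda_n^{1.05})^j\|P\|\quad(1\le j\le5),\qquad
\|\p_r^{-j}P\|\le(4\lambda_n^{-0.95})^j\|P\|\quad(1\le j\le J),\\
\|P_+\|\ge\tfrac12\|P\|.
\end{gather*}
\end{definition}

The following lemma is the heart of the construction. To first order in $g_n$, stage $n$ converts a packet of frequency about $\lambda^5$ into a much larger packet of frequency about $\lambda$. The width of the new packet does not depend on that of the old one.

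\begin{lemma}\label{stage}
Let $P$ be a packet of level $n+1$ centred at $r_{n+1}$. In stage $n$ define $V^0,V^1$ by
\[
\cL V^0=0,\quad V^0(s_{n+1})=P,\qquad\cL V^1=-\p_r\big(M'(f_n)g_nV^0\big),\quad V^1(s_{n+1})=0 .
\]
The sign of the pump, and a point $r_n$ with
\begin{equation}\label{rn}
|r_n-r_{n+1}-\sigma_+(0)\ell_n|\le d\tau_{n+1},
\end{equation}
can be chosen so that there is a packet $P'$ of level $n$ centred at $r_n$ with
\[
\|P'\|\ge\lambda^{K-180}\|P\|,\qquad\|V^0(s_n)+V^1(s_n)-P'\|_3\lesssim\lambda^{K-290}\|P\| .
\]
\end{lemma}

\begin{proof}
Normalize $\|P\|=1$ and write $g=g_n$. The primitives $U_j=\p_r^{-j}V^0$, $j\le J$, solve $\cL U_j=0$. Hence
\begin{equation}\label{Uj}
\p_sU_{j+1}=-MU_j,\qquad\|U_j(s)\|\lesssim\lambda^{-4.75j}E(s).
\end{equation}

\emph{Step 1: the position $r_n$.} Put $j_*=1$ if $b''(0)\ne0$, and $j_*=2$ if $b$ is affine. For $s\le s_*$ the two components of $U_{j_*}$ are translated with speeds $\sigma_\pm(0)$. At $s=s_*$ their supports are disjoint, because $\Delta\ell_n>2d\tau_{n+1}$. Choose $r_n$ to maximize the modulus of the $+$ component at $s=s_*$. Then \eqref{rn} holds, and $\xi_*:=U_{j_*}(s_*,r_n)$ is parallel to $e_+$.

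Use the interpolation inequality $\|P_+\|^{j+1}\le\|\p_r^{-j}P_+\|\,\|\p_rP_+\|^j$. Since the support has length less than $1$, it gives
\begin{equation}\label{xi}
|\xi_*|\gtrsim\lambda^{-5.25j_*}.
\end{equation}
Also, \eqref{rn} implies
\begin{equation}\label{gap}
r_n\ge r_{n+1}+2d\tau_{n+1}+3d\tau_{n+2}.
\end{equation}
In particular $gU_j=0$ at $s=s_{n+1}$.

\emph{Step 2: isolating the step in $f_n$.} Regard $M=M(f^\flat(s)+z)$ as a function of two independent variables $s,z$. Define matrix polynomials in $k$ by
\[
A_0=-ikM',\qquad A_{j+1}=(\p_s+ikM)(A_jM^{-1}),\qquad B_{j+1}=\p_z(A_jM^{-1}).
\]
We let them act as differential operators in $r$, with $ik=\p_r$ and $z=f^\sharp(s)$. By \eqref{Uj},
\[
\cL\big(A_jM^{-1}(gU_{j+1})\big)=-A_j(gU_j)+A_{j+1}(gU_{j+1})+(f^\sharp)'B_{j+1}(gU_{j+1}).
\]
Since $\cL V^1=A_0(gU_0)$, summation over $j$ gives
\begin{equation}\label{nf}
V^1=V^\sharp-\sum_{j=0}^{J-1}A_jM^{-1}(gU_{j+1})+V^\flat,
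\end{equation}
where $V^\sharp$ and $V^\flat$ vanish at $s=s_{n+1}$ and solve
\[
\cL V^\sharp=(f^\sharp)'\sum_{j=1}^JB_j(gU_j),\qquad\cL V^\flat=A_J(gU_J).
\]
For $|k|\le2\lambda^{1.05}$ we have $|A_j|\lesssim\lambda^{1.05(j+1)}$. The source of $V^\sharp$ is supported in the square $[s_*,s_*+h]\times[r_n,r_n+h]$. There $f^\flat=0$, so $B_j$ is homogeneous of degree $j$ in $k$.

\emph{Step 3: only $V^\sharp$ matters.} Let $\Pi$ be a Fourier multiplier with an even smooth symbol $0\le\Pi(k)\le1$. We require $\Pi=1$ for $\lambda^{0.95}\le|k|\le\lambda^{1.05}$, support in $\frac12\lambda^{0.95}\le|k|\le2\lambda^{1.05}$, and $|\p_k^j\Pi|\lesssim\lambda^{-0.95j}$.

For $|k|\le2\lambda^{1.05}$, write $\widehat U_j=(ik)^{J-j}\widehat U_J$ and use \eqref{Uj}. For larger $|k|$, use lemma \ref{pump}(b). As $(4.75-1.05)J=296$, this gives throughout the stage
\[
\|V^0\|_4\lesssim\lambda^{21}+\lambda^{K+4.2-296},\qquad\lambda^{1.05j}\|U_j\|\lesssim1+\lambda^{K-296}.
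\]
By Duhamel's formula and lemma \ref{pump}(b), $\|(1-\Pi)V^1\|_3\lesssim\sup_s\|V^0(s)\|_4$. The image under $\Pi$ of the sum in \eqref{nf} has $H^3$ norm $O(\lambda^{3.15+K-296})$. By lemma \ref{pump}(a) and \eqref{Uj},
\[
\|\Pi V^\flat\|_3\lesssim\lambda^{3.15+1.05(J+1)-4.75J+K}=\lambda^{K+4.2-296}.
\]
Altogether,
\begin{equation}\label{only}
\|(V^0+V^1-\Pi V^\sharp)(s_n)\|_3\lesssim\lambda^{K-290}.
\end{equation}

\emph{Step 4: a lower bound for $V^\sharp$.} Direct computation gives
\[
M'=b'\mathsf N,\qquad\mathsf N=\begin{pmatrix}2&-1\\-4&2\end{pmatrix},\qquad
\mathsf NM^{-1}=\mathsf N_0:=\begin{pmatrix}2&1\\-4&-2\end{pmatrix}.
\]
Moreover $\mathsf N\mathsf N_0=4\mathsf N_0$, $\mathsf N_0M^{-1}\mathsf N=-4\mathsf N$ and $\mathsf N_0e_+\ne0$. On the square of step 2 we therefore have $B_1=-ikb''\mathsf N_0$. If $b$ is affine, then $B_1=0$ and
\[
B_2=k^2b'\,\p_z(M\mathsf N_0M^{-1})=4k^2(b')^2(\mathsf N_0M^{-1}+M\mathsf N_0).
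\]
At $z=0$ this maps $e_+$ to a non-zero multiple of $(\sigma_+^{-1}+M)\mathsf N_0e_+$, which is non-zero because $M$ has positive eigenvalues. In both cases $B_j=0$ for $j<j_*$, and $B_{j_*}=k^{j_*}(\mathsf C+O(h))$ with a constant matrix $\mathsf C$ such that $\mathsf Ce_+\ne0$.

For $s\le s_*+h$, the inequality $\|U\|_\infty^2\lesssim\|U\|\,\|\p_rU\|$ gives
\[
\|U_0\|_\infty\lesssim\lambda^{2.625},\qquad\|U_j\|_\infty\lesssim\lambda^{-4.75(j-1/2)}\quad(j\ge1).
\]
Compare these bounds with \eqref{xi}, recalling that $j_*\le2$. The oscillation of $U_{j_*}$ on the square is $O(h\|U_{j_*-1}\|_\infty)=o(|\xi_*|)$. For $j>j_*$ we have $\lambda^j\|U_j\|_\infty=o(\lambda^{j_*}|\xi_*|)$. Across the square, the propagator at $k=\lambda$ is $I+O(\lambda h)$. Finally, $(f^\sharp)'$ and $g$ are non-negative, with integrals $h$ and $\eps h$. Therefore
\[
\widehat{V^\sharp}(s_*+h,\lambda)=e^{-i\lambda r_n}\eps h^2\lambda^{j_*}\big(\mathsf C\xi_*+o(|\xi_*|)\big),
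\]
and this vector has modulus $\gtrsim\lambda^{-178.5}$. It does not depend on the sign of the pump, which we now choose by lemma \ref{pump}(c). We obtain
\begin{equation}\label{low}
|\widehat{V^\sharp}(s_n,\lambda)|\gtrsim\lambda^{K-179.5}.
\end{equation}

\emph{Step 5: the new packet.} Let $\mathcal K_0$ be the real convolution kernel with symbol $(ik)^{-J}\Pi(k)$. Let $\mathcal K$ be its product with a smooth cutoff at scale $\tau$, equal to $1$ for $|r|\le\tau/4$ and to $0$ for $|r|\ge\tau/2$. Since $\tau\ge1/\log\lambda$, integration by parts in $k$ shows that each derivative of $\mathcal K-\mathcal K_0$ has $L^1$ norm smaller than any power of $\lambda^{-1}$. Define
\[
P'=\p_r^J\big(\mathcal K*V^\sharp(s_n)\big).
\]
The function $V^\sharp(s_n)$ is supported in $[r_n,\,r_n+h+(d-1)\tau]$. So $P'$ and its first $J$ primitives have the required support.

The norm $\|V^\sharp(s_n)\|$ is bounded by a fixed power of $\lambda$. Hence, for $-J\le j\le5$, the norm $\|\p_r^j(P'-\Pi V^\sharp(s_n))\|$ is smaller than any power of $\lambda^{-1}$. Also $\widehat{P'}(\lambda)=(1+o(1))\widehat{V^\sharp}(s_n,\lambda)$. By \eqref{low},
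\[
\|P'\|\ge|\widehat{P'}(\lambda)|\ge\lambda^{K-180}.
\]
The required bounds for the derivatives and primitives of $P'$ now follow from the support of $\Pi$. Next, $\|\Pi V^\sharp(s_*+h)\|\lesssim\sum_j\lambda^{1.05j}\lambda^{-4.75j}\lesssim1$. By lemma \ref{pump}(d), the squared norms of the two components of $\Pi V^\sharp(s_n)$ therefore differ by $O(1)$. Hence $\|P'_+\|\ge\frac12\|P'\|$. The error estimate follows from \eqref{only}.
\end{proof}

\subsection{The linear cascade}

Given $f$, we measure amplitudes by the non-decreasing weight
\[
\rho(s)=\rho_0\exp\Big(-\int_s^\infty|\beta|\Big),\qquad\rho_0=\lambda_{n_0}^{-K/4}.
\]

\begin{proposition}\label{casc}
Let $n_0$ be large and $N\ge n_0$. There are smooth $f,g$ supported in $[0,\frac12]$, where $f$ has modulus $C\omega$ and $\|f\|_\infty+\|g\|_{C^4}=o(1)$, and a smooth solution $u$ of \eqref{lin}, with the following properties on the strip $0\le t\le1$.
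\begin{itemize}
\item[(i)] $u$ is supported in $|x|\le t+\frac12$. For $|\alpha|\le2$ we have $|\p^\alpha R_\pm|\le\rho^{0.99}$ and $|\p^\alpha\bar p|\le\rho^{-0.01}$.
\item[(ii)] $|(R_+,R_-)|\ge\rho_0$ at some point.
\item[(iii)] At $t=0$, $R_\pm\to0$ uniformly as $N\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $r_{N+1}=d\tau_{N+1}$. Start with the packet
\[
P_{N+1}=\p_r^J\Big[\psi'\Big(\frac{r-r_{N+1}}{\tau_{N+1}}\Big)\cos(\lambda_{N+1}r)\Big]e_+ .
\]
Apply lemma \ref{stage} for $n=N,\dots,n_0$ to obtain $f_n$, $g_n$ and packets $P_n$. Multiply all the packets by one constant, so that $\|P_{n_0}\|=\lambda_{n_0}^{45-K/4}$. The lower bound in lemma \ref{stage} then gives, by induction,
\begin{equation}\label{Pn}
\|P_n\|\le\lambda_n^{45-K/4}\qquad(n_0\le n\le N+1).
\end{equation}
Let $f=\sum f_n$ and $g=\sum g_n$. The $f_n$ have disjoint supports, so $f$ has modulus $C\omega$ by \eqref{fmod}. We have $s_{n_0}+r_{n_0}=o(1)$ and $\|g_n\|_{C^4}\lesssim\lambda_n^{-110}$, which gives the other properties of $f$ and $g$.

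Let $V$ solve \eqref{sys} for all $s\in\R$, with $V(s_{N+1})=P_{N+1}$. We claim that
\begin{equation}\label{track}
\|V(s_n)-P_n\|_3\le\lambda_n^{-50}\|P_n\|\qquad(n_0\le n\le N+1).
\end{equation}
Assume this at level $n+1$. In stage $n$, the functions $V^0,V^1$ of lemma \ref{stage} are supported in
\[
r\le r_{n+1}+d\tau_{n+1}+\sigma_+(0)\ell_n+d\tau_n\le r_n+2d\tau_{n+1}+d\tau_n .
\]
By \eqref{gap} with $n-1$ in place of $n$, they do not meet the support of any $g_i$ with $i<n$. The remaining terms, $i>n$, satisfy $\|\sum_{i>n}g_i\|_{C^4}\lesssim\lambda^{-550}$. By lemma \ref{pump}(a),
\[
\|V^0\|_j\lesssim\lambda^{10j}E\,\|P_{n+1}\|\quad(j\le5),\qquad
\|V^1\|_j\lesssim\eps\lambda^{10(j+1)}E\,\|P_{n+1}\|\quad(j\le4).
\]
Up to the effect of the $g_i$ with $i>n$, the residual of $V^0+V^1$ in \eqref{sys} is
\[
\p_r\Big[\big(M(f+g_n)-M(f)-M'(f)g_n\big)V^0+\big(M(f+g_n)-M(f)\big)V^1\Big].
\]
Each derivative of $g_n$ costs a factor $\lambda^{10}$. So the full residual has $H^3$ norm $\lesssim\eps^2\lambda^{50}E\|P_{n+1}\|=\lambda^{-250}E\|P_{n+1}\|$. The error at $s_{n+1}$ is at most $\lambda^{-250}\|P_{n+1}\|$. Now \eqref{crude}, Duhamel's formula and lemma \ref{stage} give
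\[
\|V(s_n)-P_n\|_3\lesssim\lambda^{K-249}\|P_{n+1}\|\le\lambda^{-69}\|P_n\| .
\]
This proves \eqref{track}.

By lemma \ref{pump}(a), $\rho(s_n)$ is comparable to $\lambda_n^{-K/4}$, uniformly in $n\le N+1$. In stage $n$ we have $\rho(s)=\rho(s_{n+1})E(s)\lesssim\lambda^{-K/4}$. So \eqref{crude}, \eqref{Pn} and \eqref{track} give
\[
\|V(s)\|_3\lesssim\lambda E(s)\,\lambda^{16}\|P_{n+1}\|\lesssim\lambda^{242}\rho(s).
\]
For bounded $s\ge s_{n_0}$ the same estimate holds with $n=n_0$, since $f=0$ there. For $s\le s_{N+1}$ it holds with $n=N$, since $\bar p=0$ on the support of $V$.

We have $|\p^\alpha\bar p|\lesssim\lambda^{10}$ for $|\alpha|\le2$. Use Sobolev's inequality, and the equation for derivatives in $s$, to get $|\p^\alpha R_\pm|\lesssim\lambda^{270}\rho$. Since $\lambda^{270}\lesssim\rho^{-0.006}$ and $\rho\le\rho_0=o(1)$, the bounds in (i) follow.

The speeds $\sigma_\pm$ are positive. So the support of $V$ lies in $r\ge0$ when $s\ge s_{N+1}$, and in $r\le2d\tau_{N+1}$ when $s\le s_{N+1}$. This gives the support of $u$ in (i). It also shows that the line $t=0$ meets the support only where $s\le s_{N+1}$. There $\rho\lesssim\lambda_{N+1}^{-K/4}$, which proves (iii). Finally, $\|V(s_{n_0})\|\ge\frac12\lambda_{n_0}^{45}\rho_0$ by \eqref{track}, and $V(s_{n_0})$ is supported in $0\le r\le\frac12$, where $\bar p=o(1)$. This proves (ii).
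\end{proof}

\subsection{The nonlinear solutions}

\begin{proof}[Proof of theorem \ref{non}]
Fix $N$, and take $\bar p$ and $u$ from proposition \ref{casc}. A perturbation $\xi=(\xi_1,\xi_2)$ of the longitudinal solution must satisfy
\begin{equation}\label{pert}
\xi_{tt}=\p_x\big[\diag(1,a(\bar p))\,\xi_x+\mathcal N(\bar p,\xi_x)\big],
\end{equation}
where $\mathcal N$ is smooth and vanishes to second order at $\xi_x=0$. We solve \eqref{pert} with the Cauchy data of $(0,u)$ at $t=0$. This is a symmetrizable hyperbolic system, so the smooth solution persists as long as $(\xi_t,\xi_x)$ stays small with bounded derivatives \cite[Chapter 2]{majda}.

\emph{Step 1: diagonal form.} Let $X=(\p_t\xi_1-\p_x\xi_1,\ \p_t\xi_1+\p_x\xi_1,\ R_+,\ R_-)$, where $R_\pm$ are formed from $\xi_2$ with $\kappa=\kappa(\bar p)$. Then
\[
X_t+DX_x=BX+\mathcal A(\bar p,X)X_x+\bar p_x\mathcal Q(\bar p,X),\qquad D=\diag(1,-1,\kappa,-\kappa).
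\]
Here $\mathcal A$ and $\mathcal Q$ are smooth, with $\mathcal A=O(|X|)$ and $\mathcal Q=O(|X|^2)$. The matrix $B$ is linear in $(f',g')$, with coefficients smooth in $\bar p$, and its first two rows vanish. Since $\p_t\pm\kappa\p_x=(1\mp\kappa)(\p_s+\sigma_\pm\p_r)$, \eqref{dirac} gives
\begin{equation}\label{B}
\begin{aligned}
(BX)_3&=-(1-\kappa)\beta X_4+o(1)(1+|\beta|)|X|,\\
(BX)_4&=-(1+\kappa)\beta X_3+o(1)(1+|\beta|)|X| .
\end{aligned}
\end{equation}
Let $X^a$ be the vector formed in the same way from $(0,u)$. It solves $X^a_t+DX^a_x=BX^a$. Put $Z=X-X^a$.

The eigenvalues of $D$ are distinct. So for small $X$ there is a smooth matrix $L(\bar p,X)=I+O(|X|)$ such that $\tilde D=L(D-\mathcal A)L^{-1}=D+O(|X|)$ is diagonal. Put
\[
Y=\Theta LZ_x,\qquad\Theta=\diag\Big(1,1,\frac{1-\kappa}{1-\kappa(0)},\frac{1+\kappa}{1+\kappa(0)}\Big)=I+o(1).
\]
We claim that for $0\le t\le1$
\begin{equation}\label{boot}
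\max_i|Z_i|\le\rho^{1.8},\qquad\max_i|Y_i|\le\rho^{1.7}.
\end{equation}

\emph{Step 2: proof of \eqref{boot}.} Both $Z$ and $Y$ vanish initially, and $\rho$ is bounded below for fixed $N$. It suffices to improve \eqref{boot} by a fixed factor on any time interval on which it holds. On such an interval, proposition \ref{casc}(i) gives $|X|+|X_x|\lesssim\rho^{0.99}$ and $|X_t|\lesssim\rho^{0.98}$. By finite speed of propagation, $X=0$ for $|x|\ge2$. Using also $|B_x|\lesssim\rho^{-0.02}$, we obtain
\begin{align*}
Z_t+DZ_x&=BZ+O(\rho^{1.97}),\\
Z_{xt}+(D-\mathcal A)Z_{xx}&=(B-D_x)Z_x+O(\rho^{1.78}).
\end{align*}
The derivatives $L_t$ and $L_x$ are $O(\rho^{0.98})$. The factor $\Theta$ removes the term $D_x$, because
\[
(\Theta_t+D\Theta_x)\Theta^{-1}-D_x=(\kappa_t+\kappa_x)\diag\Big(0,0,-\frac1{1-\kappa},\frac1{1+\kappa}\Big)
\]
and $\kappa_t+\kappa_x=O(g')=o(1)$. Hence
\[
Y_t+\tilde DY_x=\Theta B\Theta^{-1}Y+o(1)\rho^{1.7},
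\]
and $\Theta B\Theta^{-1}$ again has the form \eqref{B}, with its first two rows zero.

Let $\zeta$ be the $i$th component of $Z$ or of $Y$, and let $\theta=1.8$ or $1.7$ accordingly. A dot will denote the derivative along the $i$th characteristic of $D$ or $\tilde D$. For $i=3,4$ we have $\dot s=1\mp\kappa+o(1)>0$. Since $\rho'=|\beta|\rho$,
\[
|\dot\zeta|\le(1+o(1))|\beta|\,\dot s\,\rho^\theta+o(1)\rho^\theta=\frac{1+o(1)}\theta\frac d{dt}\rho^\theta+o(1)\rho^\theta .
\]
For $i=1,2$ we have simply $|\dot\zeta|\le o(1)\rho^\theta$. Along the characteristics with $i=2,3,4$, the weight $\rho$ is non-decreasing. Along those with $i=1$ we have $|\frac d{dt}\log\rho|\lesssim|\beta|\rho^{0.99}=o(1)$. In every case, integration gives
\[
|\zeta|\le(1/\theta+o(1))\rho^\theta .
\]
As $\theta>1$, this proves \eqref{boot} for large $n_0$, and the solution exists up to $t=1$.

\emph{Step 3: the limit $N\to\infty$.} Fix such an $n_0$. For an integer $l\ge1$, replace $u$ by $u/l$ and $\rho$ by $\rho/l$. The bounds in proposition \ref{casc}(i) remain true, so steps 1 and 2 apply and give solutions $X^{N,l}$. These are uniformly Lipschitz in $(x,t)$. By \eqref{boot} and proposition \ref{casc}(ii),
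\begin{equation}\label{sep}
\frac{\rho_0}{2l}\le\sup|X^{N,l}|\lesssim\Big(\frac{\rho_0}l\Big)^{0.99}.
\end{equation}
For $t\le1$, the strain and velocity of both the background and the perturbation vanish for $|x|\ge2$. So they extend $2\pi$-periodically, and give smooth solutions of \eqref{ela} whose $(v,F)$ has modulus $C\omega$ uniformly in $N$ and $l$.

By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a sequence $N\to\infty$ along which the backgrounds and all the perturbed solutions converge uniformly. The equations and the energy identity pass to the limit. By proposition \ref{casc}(iii), all the limits have the initial data of the limiting background. By \eqref{sep}, each differs from that background, and they converge to it as $l\to\infty$. So infinitely many of them are distinct. Their distance from the constant state $(0,F_0)$ is $o(1)$.
\end{proof}

\appendix
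\section{Appendix: Parametric amplification by the pump}\label{app}

Here we prove lemma \ref{pump}. After removing the phases $\exp(-ik\int_{s_p}^s\sigma_\pm)$, the Fourier transform of \eqref{dirac} is
\begin{equation}\label{ode}
Y'=\mathsf A(s)Y,\qquad\mathsf A=-\beta\begin{pmatrix}0&e^{ik\vartheta}\\e^{-ik\vartheta}&0\end{pmatrix},\qquad
\vartheta(s)=\int_{s_p}^s(\sigma_+-\sigma_-)(f_n).
\end{equation}
This gives (d) at once, and also the bound for $\mathcal T$ in (a). Off the interval occupied by the pump, $\int|\beta|=O(h)$. There the propagator and its inverse are bounded. The pump occupies an interval of length $\tau-O(1/\lambda)$, on which
\begin{equation}\label{beta}
\beta=\pm c_0\mu\,\phi'(\lambda\Delta(s-s_p))+O(\mu^2/\lambda),\qquad\vartheta=\Delta(s-s_p)+O(\mu^2/\lambda^2).
\end{equation}
The second formula uses that $\phi$ has mean zero. With \eqref{phi}, the first formula completes the proof of (a).

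For (b) and (c) we use averaging on a subinterval $[s,s']$ of the pump. Let $\mathsf A_0=O(\mu)$ be a constant matrix, and suppose that the primitive $\mathsf B$ of $\mathsf A-\mathsf A_0$ vanishing at $s$ satisfies $\mu\sup|\mathsf B|=o(1)$. The substitution $Y=(I+\mathsf B)\tilde Y$ gives
\[
\tilde Y'=(I+\mathsf B)^{-1}(\mathsf A_0+\mathsf A\mathsf B)\tilde Y=(\mathsf A_0+o(1))\tilde Y .
\]
As $s'-s\le1$, the propagator of \eqref{ode} is then
\begin{equation}\label{aver}
e^{(s'-s)\mathsf A_0}+o\big(e^{(s'-s)|\mathsf A_0|}\big).
\end{equation}

For (b), take $\mathsf A_0=0$. If $|k|\le\lambda^{0.95}$, integrate by parts using that $\beta$ has a primitive of size $O(\mu/\lambda)$. If $|k|\ge\lambda^{1.05}$, integrate the exponential by parts, using $|(\beta/\vartheta')'|\lesssim\mu\lambda$. In both cases $|\mathsf B|\lesssim\mu\lambda^{-0.05}$. Since $\mu\le(\log\lambda)^2$, \eqref{aver} applies and gives (b).

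For (c), take $k=\lambda$. By \eqref{phi}, \eqref{beta} and the evenness of $\phi'$, we have $|\mathsf B|\lesssim\mu^3/\lambda$ with
\[
\mathsf A_0=\mp\operatorname{sign}(c_0)\,\gamma\mu\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Changing the sign of the pump interchanges the expanding and contracting eigenvectors of $\mathsf A_0$, which are orthogonal. So for one of the signs, the expanding component of $Y(s_p)$ has modulus at least $|Y(s_p)|/\sqrt2$. By \eqref{aver}, the gain over the pump is then $\gtrsim e^{\gamma\mu\tau}=\lambda^{\gamma K}\ge\lambda^{K-1}$. This proves (c). \qed

\begin{thebibliography}{99}
\small
\bibitem{ball} J. M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, \emph{Arch. Rational Mech. Anal.} 63 (1977), 337--403.
\bibitem{bds} Y. Brenier, C. De Lellis and L. Sz\'ekelyhidi Jr., Weak-strong uniqueness for measure-valued solutions, \emph{Comm. Math. Phys.} 305 (2011), 351--361.
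\bibitem{cvy} R. M. Chen, A. Vasseur and C. Yu, Non-uniqueness for continuous solutions to 1D hyperbolic systems, arXiv:2407.02927.
\bibitem{cjs} F. Colombini, E. Jannelli and S. Spagnolo, Non-uniqueness in hyperbolic Cauchy problems, \emph{Ann. of Math.} 126 (1987), 495--524.
\bibitem{cl} F. Colombini and N. Lerner, Hyperbolic operators with non-Lipschitz coefficients, \emph{Duke Math. J.} 77 (1995), 657--698.
\bibitem{ck} R. Colombo and A. Kumar, Sharpness of the Osgood criterion for the continuity equation with divergence-free vector fields, arXiv:2601.12096.
\bibitem{cet} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994), 207--209.
\bibitem{daf} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.
\bibitem{dst01} S. Demoulini, D. M. A. Stuart and A. E. Tzavaras, A variational approximation scheme for three-dimensional elastodynamics with polyconvex energy, \emph{Arch. Ration. Mech. Anal.} 157 (2001), 325--344.
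\bibitem{dst} S. Demoulini, D. M. A. Stuart and A. E. Tzavaras, Weak-strong uniqueness of dissipative measure-valued solutions for polyconvex elastodynamics, \emph{Arch. Ration. Mech. Anal.} 205 (2012), 927--961; arXiv:1109.6686.
\bibitem{dip} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, \emph{Indiana Univ. Math. J.} 28 (1979), 137--188.
\bibitem{fgj} E. Feireisl, S. S. Ghoshal and A. Jana, On uniqueness of dissipative solutions to the isentropic Euler system, \emph{Comm. Partial Differential Equations} 44 (2019), 1285--1298.
\bibitem{gjk} S. S. Ghoshal, A. Jana and K. Koumatos, On the uniqueness of solutions to hyperbolic systems of conservation laws, arXiv:2007.10923.
\bibitem{gks} P. Gwiazda, O. Kreml and A. \'Swierczewska-Gwiazda, Dissipative measure valued solutions for general conservation laws, arXiv:1801.01030.
\bibitem{jmr} J.-L. Joly, G. M\'etivier and J. Rauch, A nonlinear instability for $3\times3$ systems of conservation laws, \emph{Comm. Math. Phys.} 162 (1994), 47--59.
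\bibitem{ks} K. Koumatos and S. Spirito, Quasiconvex elastodynamics: weak-strong uniqueness for measure-valued solutions, \emph{Comm. Pure Appl. Math.} 72 (2019), 1288--1320.
\bibitem{kv} K. Koumatos and A. Vikelis, $\mathcal A$-quasiconvexity, G\aa rding inequalities and applications in PDE constrained problems in dynamics and statics, arXiv:2005.12803.
\bibitem{krupa} S. G. Krupa, The computational ansatz for convex integration of hyperbolic systems and a resolution of the Strong Trace Conjecture, arXiv:2609.09353.
\bibitem{lp} A. Lorent and G. Peng, Convex integration solutions to the $p$-system with one entropy, arXiv:2612.47080.
\bibitem{majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.
\bibitem{qin} T. Qin, Symmetrizing nonlinear elastodynamic system, \emph{J. Elasticity} 50 (1998), 245--252.
\bibitem{vishik} M. Vishik, Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, Part I, arXiv:1805.09426.
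\bibitem{yud} V. I. Yudovich, Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid, \emph{Math. Res. Lett.} 2 (1995), 27--38.
\end{thebibliography}

\end{document}
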